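# Indeterminates instead of choices: a successor to rank logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank logic and Choiceless Polynomial Time (CPT) both fail to capture polynomial time. We propose a common extension, FPI, obtained from fixed-point logic with counting by one operator, which tests whether a definable arithmetic circuit computes the zero polynomial. The logic has a decidable syntax. Its queries lie in BPP, and in PTIME if polynomial identity testing can be derandomised.

Our first main result is that FPI canonises all structures with nilpotent colours, with no restriction on the size, nilpotency class or exponent of the colour groups. It therefore defines every polynomial-time query on these structures. Rank logic already fails to do so for Abelian colours. The proof deforms the input along a curve in characteristic $p$ and controls the deformation by ramification theory.

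Our second main result is that the fate of the earlier candidates cannot be repeated for FPI with present techniques. If some polynomial-time query is not definable in FPI, then the permanent has no uniform arithmetic circuits of polynomial size.

## 1 Introduction

A logic without an order cannot pick one of two indistinguishable elements. It can, however, write a different indeterminate on each of them and compute with the resulting polynomials. This paper shows that a zero test for such polynomials replaces choice in a wide range of situations.

**A logic for polynomial time.** Gurevich [18] asked whether some logic defines exactly the polynomial-time properties of finite structures. Fixed-point logic with counting (FPC) does not [8]. Two extensions then led the search: Choiceless Polynomial Time [6], which for us always includes counting, and rank logic [10].

Grädel and Pakusa [17] refuted the original rank logic and put forward the uniform version FPR\* in its place. Lichter [20] refuted FPR\* by means of CFI-structures over the rings $\mathbb Z_{2^i}$. In 2026 CPT was refuted too [22], as was its extension by rank operators and witnessed symmetric choice [2]. Cohomological Weisfeiler–Leman equivalence was shown not to decide isomorphism [15].

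**Colour groups.** The usual test for a candidate is a structure whose universe is split into an ordered list of colour classes, with a small group acting on each class. CPT canonises such structures if the groups are Abelian [1], and in certain dihedral cases [21]. Group order logic also handles Abelian colours [9]. Lichter's structures have Abelian colours, and the lower bound for CPT rests on Heisenberg groups.

Nilpotent groups are thus the next case to understand. Canonisation is in polynomial time for them [3, 13], but the algorithms choose labellings. To our knowledge, none of the logics above is known to canonise these structures.

**Identity tests.** We extend FPC by an operator for polynomial identity testing (PIT) and call the result FPI. The operator does not mention groups or orders. We prove the following.

(a) FPI contains CPT and strictly contains FPR\* (Theorem 5).

(b) FPI canonises every class of structures with nilpotent colours, and so defines all polynomial-time queries on it (Theorem 7).

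(c) If the permanent over $\mathbb F_3$ has uniform circuits of polynomial size, then FPI defines all polynomial-time queries on all finite structures (Theorem 15).

We do not settle Gurevich's question. Moreover, the inclusion $\mathrm{FPI}\le\mathrm{PTIME}$ is conditional on $\mathrm{PIT}\in\mathrm{PTIME}$, whereas (a)–(c) hold as stated. Unlike the randomised logics of Eickmeyer and Grohe [12], FPI needs no semantic promise and has a decidable syntax.

Here is the idea behind (b). Label the elements of a pair $\{a,b\}$ by indeterminates, and put $\xi=X_a/(X_a+X_b)$ in characteristic two. Swapping $a$ and $b$ turns $\xi$ into $\xi+1$. So the logic cannot name $\xi$, but it can name $y=\xi^2+\xi$.

Now replace $y$ by $sy$, for a new variable $s$. The equation $\xi^2+\xi=sy$ has a distinguished solution in power series, the one that vanishes at $s=0$. On such solutions we can run computations that depend on the choice of $\xi$. If the result is invariant, it is a polynomial in $s$, and setting $s=1$ gives its value on the real input. The main work is to construct deformations that respect all the constraints of a system over non-Abelian groups, while keeping their degree polynomial.

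Bläser and Jindal [5] used a deformation to a split point in their work on symmetric polynomials. Triangular actions of $p$-groups in characteristic $p$ are classical [14, 24, 27]. Computing in a split algebra without knowing its components is familiar from polynomial factoring [23].

## 2 A logic with identity tests

We use the two-sorted version of FPC from [17], in which all numbers are polynomially bounded. An object is *ordered* if it is encoded by relations on the number sort. By the Immerman–Vardi theorem, FPC can apply any polynomial-time algorithm to ordered objects.

An *arithmetic circuit* is a finite acyclic digraph whose gates are labelled as variables, sums or products. Fan-in is unbounded, and each variable gate has its own indeterminate. Empty sums are $0$ and empty products are $1$. The problem PIT asks whether a given gate computes the zero polynomial over $\mathbb F_p$, where $p$ is given in unary.

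**Definition 1.** FPI extends FPC by formulas $\mathsf{zero}_t\,\bar\varphi$. Here $t$ is a numeric term, and the formulas $\bar\varphi$ describe wires, labels and an output gate on the set of tuples of a fixed type, with bounded numeric components. The formula is true if

- the value $p$ of $t$ is prime,
- $\bar\varphi$ describes a circuit with exactly one output gate, and
- this gate computes the zero polynomial over $\mathbb F_p$.

The formulas $\bar\varphi$ may contain parameters, fixed-point variables and further identity tests.

**Proposition 2.** *FPI-queries are isomorphism-invariant, and $\mathrm{FPI}\le\mathrm{PTIME}^{\mathrm{PIT}}\le\mathrm{BPP}$. If $\mathrm{PIT}\in\mathrm{PTIME}$, then from every sentence one can compute a polynomially clocked algorithm that evaluates it.*

*Proof.* Renaming indeterminates does not affect whether a polynomial is zero. The usual evaluation algorithm for FPC handles the new operator by one oracle query. A circuit with $m$ gates has degree at most $m^m$, so evaluation at a random point of an extension field with at least $2m^m$ elements puts PIT in coRP. ∎

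The hypothesis $\mathrm{PIT}\in\mathrm{PTIME}$ holds, for instance, if some problem in E requires circuits of size $2^{\Omega(n)}$ [19].

### Computing with field elements

Let $K$ be the perfect closure of the field of rational functions over $\mathbb F_p$ in the indeterminates at hand. A family of rational functions, indexed by tuples, is *definable* if some definable circuit has a numerator gate and a denominator gate for each member.

Definable families are closed under field operations, and under sums and products over definable index sets. For sums we use

$$\sum_c \frac{u_c}{v_c}=\Big(\sum_c u_c\prod_{c'\neq c}v_{c'}\Big)\Big/\prod_c v_c .$$

They are also closed under applying an ordered straight-line program, since we can attach a copy of the program to each index.

A *field algorithm* is an ordinary algorithm with additional registers for elements of $K$. At unit cost it may perform field operations, take $p$-th roots, test for zero and create new indeterminates.

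**Lemma 3.** *Suppose that a polynomial-time field algorithm receives a definable ordered object and a definable family of field elements indexed by numbers. Then its discrete output is FPI-definable.*

*Proof.* Represent a register as $(u/v)^{1/p^j}$, where $u,v$ are gates and $j$ is a number. Taking a root increments $j$. Before a binary operation, equalise the exponents by repeated $p$-th powers. Since $j$ is bounded by the running time, each step adds polynomially many gates.

The gates added before the $m$-th zero test form an ordered object. It is computable in polynomial time from the discrete input and the outcomes of the earlier tests. An inflationary fixed point collects these outcomes one at a time, applying $\mathsf{zero}$ to the input circuit extended by the added gates. ∎

### Rank operators and Choiceless Polynomial Time

Let $\mathfrak B$ be a finite structure, and let $K^B$ be the algebra of functions $B\to K$. A *presentation* of $\mathfrak B$ consists of

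- the structure constants of $K^B$ in some basis $b_1,\dots,b_m$, and
- the coordinates of the indicator function of each relation in the corresponding basis of $K^{B^r}=(K^B)^{\otimes r}$.

A presentation is indexed by numbers. It does not include the values $b_j(\beta)$ for $\beta\in B$.

**Lemma 4.** *A presentation of the input structure $\mathfrak A$ is a definable family, up to polynomial-time processing by a field algorithm.*

*Proof.* Put $b_j(a)=X_a^{\,j}$ for $1\le j\le|A|$. These functions form a basis by Vandermonde's formula. Hence the matrix $(\sum_a b_i(a)b_j(a))_{i,j}$ is invertible. The coordinates of a function $u$ on $A^r$ can therefore be computed from the sums $\sum_{\bar a}u(\bar a)\,b_{j_1}(a_1)\cdots b_{j_r}(a_r)$. These sums are definable when $u$ is a product $b_ib_j$ or the indicator of an input relation. ∎

**Theorem 5.** *$\mathrm{CPT}\le\mathrm{FPI}$ and $\mathrm{FPR}^*<\mathrm{FPI}$.*

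*Proof.* Let $M$ be a definable $I\times J$-matrix over $\mathbb F_p$. Take matrices $U$ and $V$ of distinct indeterminates, indexed by $[|I|]\times I$ and $J\times[|J|]$. They are invertible, so $UMV$ has the same rank as $M$. Its entries are definable and indexed by numbers, so Gaussian elimination and Lemma 3 give the rank. Thus $\mathrm{FPR}^*\le\mathrm{FPI}$. Strictness will follow from the first claim, because Lichter's query is definable in CPT but not in FPR\* [20].

By [16], CPT is equivalent to the iteration of a fixed first-order interpretation with Härtig's equicardinality quantifier. The iteration starts from an initial interpretation, is controlled by a halting and an output sentence, and is subject to polynomial bounds on length and size. By Lemmas 3 and 4, it suffices to carry out one step on presentations.

We first compute the indicator function of any fixed formula.

- *Equality.* The sum of the values of $u\in K^B$ is the trace of multiplication by $u$. So we can compute the basis $(b_j^*)$ dual to $(b_j)$ under the form $\sum_\beta u(\beta)u'(\beta)$. The indicator of equality is $\sum_j b_j\otimes b_j^*$.
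- *Connectives* are ring operations.
- *Supports.* The indicator of the support of a function $u$ is $uu'$, for any solution $u'$ of the linear equation $u^2u'=u$.
- *Quantifiers.* For an indeterminate $Y$ put
$$N_\varphi(\bar x)=\prod_{y}\bigl(1+Y\varphi(\bar x,y)\bigr)=(1+Y)^{\#y\,\varphi(\bar x,y)}.$$
This is the determinant of multiplication by $1+Y\varphi$ on the free $K^{B^r}$-module $K^{B^{r+1}}$, and it can be computed without divisions [4]. The support of $N_\varphi-1$ gives the existential quantifier. The complement of the support of $N_\varphi-N_\psi$ gives Härtig's quantifier.

Now let an interpretation have domain indicator $\delta$ and congruence indicator $\eta$. The algebra of functions on the new universe is the solution space of the linear equations $(1-\delta)u=0$ and $\eta\cdot(u\otimes1-1\otimes u)=0$. Choose a basis of this space, and express the products and the new relations in it. ∎

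## 3 Canonisation of structures with nilpotent colours

**Definition 6.** A class $\mathcal K$ has *nilpotent colours* if FPC-formulas define, in every $\mathfrak A\in\mathcal K$,

- a linear preorder with classes $A_1\preceq\dots\preceq A_N$, and
- for each $i$, a non-empty set $C_i$ of bijections $A_i\to[|A_i|]$, each named by tuples of a fixed length,

such that $C_i=\Gamma_i\circ c$ for a nilpotent permutation group $\Gamma_i$ and some $c\in C_i$.

One example is a class of bounded colour class size in which every colour class induces a substructure with nilpotent automorphism group. Here $C_i$ consists of the labellings that give the least ordered copy of that substructure.

Another is the class of structures whose colour classes carry connected Cayley graphs of arbitrary nilpotent groups, with ordered edge colours. Here each vertex names a labelling by breadth-first search. In both examples the relations between colour classes are arbitrary. Lichter's structures also have nilpotent colours: each gadget is ordered by any one of its elements, and its group is Abelian.

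**Theorem 7.** *On every class with nilpotent colours, FPI defines an ordered copy of the input and captures $\mathrm{PTIME}^{\mathrm{PIT}}$. In particular it defines all polynomial-time queries on the class.*

We derive this from a result on constraint systems. A *torsor* is a set with a free and transitive group action. A *coset system* of arity $r$ has the following parts.

- Groups $\Gamma_1,\dots,\Gamma_N$, given by ordered multiplication tables.
- An unordered $\Gamma_i$-torsor $C_i$ for each $i$.
- An ordered list $E$ of constraints. A constraint $e$ has a scope of at most $r$ indices, and a set $R_e\subseteq\prod_{i\in e}C_i$ which is an orbit of a subgroup $H_e$ of $\Gamma_e=\prod_{i\in e}\Gamma_i$.

A *solution* is a tuple $a\in\prod_iC_i$ with $a|_e\in R_e$ for all $e$. The group $H_e$ is the stabiliser of $R_e$, so it is a definable ordered object. We allow the elements of $C_i$ to be equivalence classes of tuples.

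**Theorem 8.** *For every fixed $r$, FPI decides the solvability of definable coset systems of arity $r$ over $p$-groups, uniformly in $p$.*

*Proof of Theorem 7.* First, Theorem 8 extends to nilpotent groups. Each $\Gamma_i$ and each $H_e$ is the direct product of its Sylow subgroups. Correspondingly, $C_i$ is the product of its quotients by the $p'$-parts of $\Gamma_i$, and $R_e$ is the product of its projections. So a system is solvable if, and only if, its $p$-part is solvable for every $p$.

We now canonise greedily, as in [1]. The groups $\Gamma_i=\{c'c^{-1}:c,c'\in C_i\}$ are ordered objects of polynomial size. Start with no constraints. Run through the relation symbols $R$ and the tuples $(i_1,\dots,i_r)$ of class indices in a fixed order.

At each step, partition the labellings of the classes involved according to the ordered image that they give to $R\cap(A_{i_1}\times\dots\times A_{i_r})$. Each part is an orbit of the stabiliser of its image, and the parts are ordered by their images. Add as a constraint the least part that keeps the system solvable.

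At the end, any solution maps $\mathfrak A$ isomorphically to the ordered structure formed by the chosen images. On this copy FPI simulates every polynomial-time computation with a PIT oracle, as in Lemma 3. ∎

For the rest of this section we prove Theorem 8. We first translate the torsors into field elements. We then show that a suitable power series solution decides solvability, and finally we construct such solutions.

### Embedding the torsors into affine space

By adding direct factors $\mathbb Z_p$, on which the constraints impose nothing, we may assume that all $\Gamma_i$ have the same order $p^d$, with $d\ge1$. The number $p^d$ is polynomial in the input size. Put $q=p^2$ and $\wp(z)=z^p-z$. In *weighted degrees*, the variable $\xi_t$ has weight $q^t$.

**Lemma 9.** *Let $\Delta=\Delta_1>\dots>\Delta_{d+1}=1$ be a central series of a group of order $p^d$. For each $t$, let $z\mapsto\bar z$ be a homomorphism $\Delta_t\to\mathbb F_p$ with kernel $\Delta_{t+1}$. There is an action of $\Delta$ on $d$-dimensional affine space, given by polynomials over $\mathbb F_p$, with the following properties.*

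1. *$(g\xi)_t=\xi_t+c_t(g;\xi_{<t})$. An element $z\in\Delta_t$ fixes $\xi_{<t}$ and adds $\bar z$ to $\xi_t$.*
2. *The polynomial $\theta_t=\prod_{j<t}(-\xi_j^{p-1})$ satisfies $\sum_{h\in\Delta/\Delta_t}\theta_t(h\xi)=1$, for $t\le d+1$.*
3. *There are invariants $I_t=\wp(\xi_t)+P_t(\xi_{<t})$.*
4. *The action does not increase weighted degrees, and $\theta_t$ and $P_t$ have weighted degree at most $q^t$.*

*All these polynomials have straight-line programs that can be constructed in time polynomial in $p^d$.*

*Proof.* Suppose that the action on $\xi_{<t}$ is defined and that (2) holds for $t$. Choose $\kappa:\Delta\to\mathbb F_p$ with $\kappa(zg)=\kappa(g)+\bar z$ for $z\in\Delta_t$. Since the series is central, also $\kappa(gz)=\kappa(g)+\bar z$. Put

$$c_t(g;\xi)=\sum_{h\in\Delta/\Delta_t}\theta_t(hg\xi)\,\bigl(\kappa(hg)-\kappa(h)\bigr).$$

Each summand depends only on the coset of $h$. Write $\kappa(hgg')-\kappa(h)$ as $(\kappa(hgg')-\kappa(hg))+(\kappa(hg)-\kappa(h))$, and substitute $h$ for $hg$ in the first resulting sum. This gives

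$$c_t(gg';\xi)=c_t(g';\xi)+c_t(g;g'\xi),$$

so the action extends to $\xi_t$. By (2), $c_t(z;\xi)=\bar z$ for $z\in\Delta_t$, which proves (1). Property (2) for $t+1$ follows from $\sum_{c\in\mathbb F_p}(X+c)^{p-1}=-1$.

Next put

$$I_t=\sum_{h\in\Delta/\Delta_t}\theta_t(h\xi)\,\wp\bigl((h\xi)_t\bigr).$$

Again each summand depends only on the coset, so $I_t$ is invariant. By (2) it has the form (3), with $P_t=\sum_h\theta_t(h\xi)\,\wp(c_t(h;\xi))$.

The weighted degree of $\theta_t$ is $(p-1)\sum_{j<t}q^j\le q^t/(p+1)$. By induction the same bound holds for $c_t$, and so $P_t$ has weighted degree at most $q^t$. Finally, the table of all $(g\xi)_t$ is obtained from the tables for smaller $t$ by polynomially many operations. ∎

Apply the lemma to each $\Gamma_i$. Then $\Gamma=\prod_i\Gamma_i$ acts on points $x$ with $N\times d$ coordinates. We write $x_t$ for the vector of the $N$ coordinates of index $t$ and call it *layer* $t$. The maps $c_t$, $I_t$, $P_t$ and $\wp$ are applied componentwise.

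Let $\Gamma_{(t)}$ be the product of the $t$-th terms of the central series. An element $z\in\Gamma_{(t)}$ fixes $x_{<t}$ and adds a vector $\bar z\in\mathbb F_p^N$ to $x_t$. Two consequences will be used repeatedly.

**(F1)** If $g$ fixes $x_{<t}$ for some point $x$, then $g\in\Gamma_{(t)}$.

**(F2)** If $x'_{<t}=gx_{<t}$ and $I_t(x')=I_t(x)$, then $x'_{\le t}=zgx_{\le t}$ for some $z\in\Gamma_{(t)}$.

For (F1), look at the first layer that $g$ shifts. For (F2), note that $\wp(x'_t-(gx)_t)=0$.

We impose the constraints in $\ell=rd$ stages. For each $e$ choose a chain

$$\Gamma_e=H_e^0\ge H_e^1\ge\dots\ge H_e^\ell=H_e$$

in which $H_e^k$ is the kernel of a homomorphism $\chi_e^k:H_e^{k-1}\to\mathbb F_p$. Such chains exist in $p$-groups. Put $R_e^k=H_e^kR_e$ and

$$G^k=\{g\in\Gamma:g|_e\in H_e^k\text{ for all }e\},\qquad S^k=\Big\{a\in\prod_iC_i:a|_e\in R_e^k\text{ for all }e\Big\}.$$

Each $S^k$ is empty or a $G^k$-orbit. The set $S^0$ is non-empty, and $S^\ell$ is the set of solutions. The maps $\chi_e^k$ combine to a homomorphism $\chi^k:G^{k-1}\to\mathbb F_p^E$ with kernel $G^k$.

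Write $G^k_t=G^k\cap\Gamma_{(t)}$. All these groups are ordered objects, and they arise from $\Gamma$ by repeatedly taking kernels. Generators for them can be computed in polynomial time [13].

**Lemma 10.** *There are a $\Gamma$-equivariant map $\iota:\prod_iC_i\to K^{N\times d}$, polynomial maps $f^k$ over $\mathbb F_p$ with components indexed by $E$, and vectors $y_t\in K^N$ and $v^k\in K^E$, such that:*

1. *$I_t(\iota(a))=y_t$ for all $a$.*
2. *$f^k(gx)=f^k(x)+\chi^k(g)$ for all $g\in G^{k-1}$.*
3. *For $a\in S^{k-1}$, the vector $f^k(\iota(a))-v^k$ lies in $\mathbb F_p^E$. It is zero if, and only if, $a\in S^k$.*

*The maps $f^k$ have weighted degree at most $rq^{d+1}$, and straight-line programs for them can be constructed in polynomial time. The entries of $y_t$ and $v^k$ form a definable family indexed by numbers.*

*Proof.* For $a\in C_i$ let $X_a$ be the sum of the indeterminates of the tuples naming $a$, and put $w(a)=X_a/\sum_{b\in C_i}X_b$. Define recursively

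$$\iota_t(a)=-\sum_{h\in\Gamma_i}w(ha)\,c_t\bigl(h;\iota_{<t}(a)\bigr).$$

Since $c_t(h;g\xi)=c_t(hg;\xi)-c_t(g;\xi)$ and $\sum_hw(ha)=1$, induction gives $\iota_t(ga)=\iota_t(a)+c_t(g;\iota_{<t}(a))$. So $\iota$ is equivariant, and $I_t(\iota(a))$ does not depend on $a$. The family $\iota(a)$, $a\in C_i$, is definable. Hence so is the $i$-th entry of $y_t$, which equals $\sum_{a\in C_i}w(a)I_t(\iota(a))$.

For a constraint $e$, let $\Theta$ be the product of the polynomials $\theta_{d+1}$ for the indices in its scope. Then $\sum_{g\in\Gamma_e}\Theta(gx)=1$. Choose $\lambda:\Gamma_e\to\mathbb F_p$ with $\lambda(gh)=\lambda(g)-\chi_e^k(h)$ for $h\in H_e^{k-1}$, and put

$$f_e^k(x)=\sum_{g\in\Gamma_e}\Theta(gx)\,\lambda(g).$$

Substituting $gh^{-1}$ for $g$ shows that $f_e^k(hx)=f_e^k(x)+\chi_e^k(h)$. This proves (2).

In particular, $f_e^k\circ\iota$ is constant on $R_e^k$. Call its value $v_e^k$. It is definable, as the average over $b\in R_e^k$ with weights $\prod_{i\in e}X_{b_i}$. Every element of $R_e^{k-1}$ is $hb$ with $h\in H_e^{k-1}$ and $b\in R_e^k$, and there the value is $v_e^k+\chi_e^k(h)$. This proves (3). ∎

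From now on our algorithm uses only the ordered group data and the vectors $y_t$ and $v^k$. The sets $C_i$ and the map $\iota$ appear only in its analysis.

### A criterion for solvability

Let $\Omega$ be the separable closure of $K(s)$ inside an algebraic closure of $K((s))$, and let $\Pi=\mathrm{Gal}(\Omega/K(s))$. Let $\mathcal O$ be the integral closure of $K[s]$ in $\Omega$. The elements of $\mathcal O$ fixed by $\Pi$ are the polynomials in $K[s]$. Fix a $K$-algebra homomorphism $\varepsilon:\mathcal O\to\overline K$ with $\varepsilon(s)=1$, which exists by integrality.

Fix also an extension to $\Omega$ of the valuation at infinity, and write $\deg$ for its negative. On $K[s]$ this is the usual degree. Let $\Pi^u\le\Pi$ be the ramification groups of this valuation in the upper numbering. As $K$ is perfect, the theory in [25, Ch. IV] applies.

We say that an element has *level at most $U$* if it is fixed by $\Pi^u$ for all $u>U$. Such elements form a field containing $K(s)$.

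**Lemma 11.** *Let $\delta\in\Omega$ and $h=\wp(\delta)$.*

(a) *If $h\in K[s]$ has positive degree $m$ prime to $p$, then $\Pi^m$ does not fix $\delta$.*

(b) *If $h$ has level at most $U$ and $\deg h\le m$, where $U,m\ge0$, then $\delta$ has level at most $U+m$.*

*Proof.* We use the standard fact that an Artin–Schreier equation over a local field with perfect residue field, whose right-hand side has a pole of order $m$, has its ramification break at most at $m$, and exactly at $m$ if $p\nmid m$ [25, Ch. IV, §2]. This gives (a).

For (b), let $L$ be the Galois closure of $h$ over $K((1/s))$, and let $e$ be its ramification index. For $u>U$ the group $\Pi^u$ fixes $L$. So Herbrand's function $\psi$ of this extension has slope $e$ beyond $U$, and $\Pi^u$ is the upper ramification group of index $\psi(u)$ over $L$ [25, Ch. IV, §3]. If $u>U+m$, then $\psi(u)\ge e(u-U)>em$. The pole order of $h$ in $L$ is at most $em$, so $\Pi^u$ fixes $\delta$. ∎

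For $0\le t\le d$, a *$(k,t)$-path* is a tuple $x=(x_1,\dots,x_t)$ of layers with entries in $\mathcal O\cap sK[[s]]$ that satisfies the following conditions.

**(I)** For each $\sigma\in\Pi$ there is $g\in G^k$ with $\sigma x=gx$.

**(II)** $\varepsilon(x)=\iota(a)_{\le t}$ for some $a\in S^k$.

**(III)** For $j\le t$, the entries of $x_j$ have degree at most $q^j$ and level at most $2q^j$.

The empty tuple is a $(k,0)$-path whenever $S^k\ne\emptyset$. For $k\ge1$, every $(k,t)$-path is a $(k-1,t)$-path. Note that the action of $\Gamma$ commutes with $\sigma$ and $\varepsilon$, since it is given by polynomials over $\mathbb F_p$.

**Lemma 12.** *Let $x$ be a $(k-1,d)$-path, and let $\Lambda$ be a matrix over $\mathbb F_p$ with kernel $\chi^k(G^{k-1})$. Then $\Lambda f^k(x)$ is a vector of polynomials in $s$ of degree at most $rq^{d+1}$. Its value at $s=1$ equals $\Lambda v^k$ if, and only if, $S^k\ne\emptyset$.*

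*Proof.* By (I) and Lemma 10(2), the vector is fixed by $\Pi$, so its entries lie in $K[s]$. The degree bound follows from (III). By (II), its value at $1$ is $\Lambda f^k(\iota(a))$ for some $a\in S^{k-1}$.

Now $S^{k-1}=G^{k-1}a$. By Lemma 10, $S^k$ is therefore non-empty exactly when the vector $f^k(\iota(a))-v^k\in\mathbb F_p^E$ lies in $\chi^k(G^{k-1})$. ∎

### Constructing the paths

We define a recursive procedure $\mathrm{Lift}(k,t)$ which extends a $(k,t-1)$-path to a $(k,d)$-path. For $t=d+1$ it returns its input. For $t\le d$ it computes layer $t$ by Lemma 13 (if $k=0$) or Lemma 14 (if $k\ge1$), and then calls $\mathrm{Lift}(k,t+1)$.

**Lemma 13.** *Let $x_{<t}$ be a $(0,t-1)$-path. Put*

$$h=P_t(0)+s\,(y_t-P_t(0))-P_t(x_{<t}),\qquad x^\circ_t=-\sum_{j\ge0}h^{p^j}.$$

*Then $(x_{<t},x_t^\circ)$ is a $(0,t)$-path.*

*Proof.* The entries of $h$ lie in $\mathcal O\cap sK[[s]]$. So the series converges and $\wp(x_t^\circ)=h$, and the entries of $x_t^\circ$ lie in $\mathcal O\cap sK[[s]]$ too. We have

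$$I_t(x_{<t},x_t^\circ)=P_t(0)+s\,(y_t-P_t(0)).$$

This vector is fixed by $\Pi$ and has the value $y_t$ at $s=1$. Hence (I) and (II) follow from (F2).

The entries of $h$ have degree at most $q^t$ and level at most $2q^{t-1}$. So those of $x_t^\circ$ have degree at most $q^t$. By Lemma 11(b) their level is at most $2q^{t-1}+q^t\le2q^t$. ∎

The next lemma is the central step. It corrects a layer so that it respects one more stage of the constraints, and then restores the degree bound.

**Lemma 14.** *Let $k\ge1$, and let $x_{<t}$ be a $(k,t-1)$-path. From any $(k-1,d)$-path $x$ extending it, one can compute a layer $x'_t$ such that $(x_{<t},x'_t)$ is a $(k,t)$-path.*

*Proof.* Write $f,v,\chi$ for $f^k,v^k,\chi^k$, and put $L=\{\bar g:g\in G_t^k\}\le\mathbb F_p^N$.

The kernel of $\chi$ on $G_t^{k-1}$ is $G_t^k$. So $\chi(g)\mapsto\bar g+L$ is a well-defined linear map $\chi(G_t^{k-1})\to\mathbb F_p^N/L$, and it vanishes on $\chi(G_{t+1}^{k-1})$. Compose it with a linear section of the quotient map, and extend it to $\mathbb F_p^E$. We obtain a matrix $B$ over $\mathbb F_p$ with

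$$\bar g-B\chi(g)\in L\quad\text{for }g\in G_t^{k-1},\qquad B\chi(g)=0\quad\text{for }g\in G_{t+1}^{k-1}.\tag{1}$$

Define

$$z=x_t-B\bigl(f(x)-v\bigr)+(1-s)\,B\bigl(f(0)-v\bigr).$$

Its entries lie in $\mathcal O\cap sK[[s]]$.

*Condition (I) holds for $(x_{<t},z)$.* Let $\sigma\in\Pi$. Then $\sigma x=gx$ with $g\in G^{k-1}$, and $\sigma x_{<t}=g_1x_{<t}$ with $g_1\in G^k$. By (F1), $g=g_1g_2$ with $g_2\in G_t^{k-1}$. Since $\chi(g)=\chi(g_2)$,

$$\sigma z=z+c_t(g_1;x_{<t})+\bar g_2-B\chi(g_2).$$

By (1), $\bar g_2-B\chi(g_2)=\bar g_3$ for some $g_3\in G_t^k$. So $\sigma$ acts on $(x_{<t},z)$ as $g_1g_3\in G^k$.

*Condition (II) holds for $(x_{<t},z)$.* We have $\varepsilon(x)=\iota(a)$ with $a\in S^{k-1}$, and $\varepsilon(x_{<t})=\iota(a')_{<t}$ with $a'\in S^k$. Write $a=ga'$ with $g\in G^{k-1}$. By (F1), $g\in G_t^{k-1}$. By Lemma 10, $f(\iota(a))-v=\chi(g)$. Hence

$$\varepsilon(z)=\iota(a')_t+\bar g-B\chi(g)=\iota(g'a')_t$$

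for some $g'\in G_t^k$. The point $g'a'\in S^k$ witnesses (II).

*The entries of $z$ have level at most $2q^t$.* Let $\sigma\in\Pi^u$ with $u>2q^t$. Then $\sigma$ fixes $x_{\le t}$. By (F1), it acts on $x$ as some $g\in G_{t+1}^{k-1}$. By (1), it fixes $Bf(x)$ and hence $z$.

*Restoring the degree.* So far we only know that $\deg z\le rq^{d+1}$. Let $x_t^\circ$ be the layer from Lemma 13, and put

$$h=\wp(z-x_t^\circ)=I_t(x_{<t},z)-I_t(x_{<t},x_t^\circ).$$

By (I), the entries of $h$ are polynomials in $s$. Their degree is at most $prq^{d+1}$.

Treat each entry separately. As long as its leading term is $\alpha s^{pm}$ with $m\ge2$, subtract $\wp(\alpha^{1/p}(s^m-s))$, which lowers the degree. This yields $\rho\in K[s]^N$ with $\rho(0)=\rho(1)=0$ such that each entry of $h-\wp(\rho)$ has degree at most $p$ or degree prime to $p$. Put $x'_t=z-\rho$.

Subtracting $\rho$ preserves (I), (II), the level bound and the vanishing at $s=0$. The entries of $\delta=x'_t-x_t^\circ$ have level at most $2q^t$, and $\wp(\delta)=h-\wp(\rho)$. By Lemma 11(a), the entries of $\wp(\delta)$ have degree at most $2q^t$. So $\deg\delta\le2q^t/p\le q^t$ in every entry. The same bound holds for $x_t^\circ$, and (III) follows. ∎

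For $k\ge1$, the procedure $\mathrm{Lift}(k,t)$ obtains the path $x$ required in Lemma 14 by calling $\mathrm{Lift}(k-1,t)$.

### Verifying the running time

Each call of $\mathrm{Lift}(k,t)$ makes at most two recursive calls, and each of them decreases $k+d-t$. The total number of calls is therefore $O(2^{\ell+d})=O(2^{(r+1)d})$, which is polynomial in $p^d$.

We store all power series modulo $s^{D+1}$, where $D=prq^{d+1}$. This number is also polynomial in $p^d$. Ring operations and the series of Lemma 13 can be computed exactly modulo $s^{D+1}$. The only series that we need in full are the polynomials in Lemmas 12 and 14, and these have degree at most $D$. The matrices $B$ and $\Lambda$ are obtained by linear algebra from generators of the groups $G_t^k$. So Lift is a polynomial-time field algorithm.

Now proceed for $k=1,\dots,\ell$. Knowing that $S^{k-1}\ne\emptyset$, apply $\mathrm{Lift}(k-1,1)$ to the empty path, and use Lemma 12 to decide whether $S^k\ne\emptyset$. Reject if it is empty. Accept if all stages succeed.

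The field inputs of this algorithm are definable by Lemma 10. By Lemma 3, its answer is definable in FPI. This proves Theorem 8. ∎

## 4 Inexpressibility vs. circuit lower bounds

The lower bounds for FPC, rank logic and CPT are unconditional, and they exploit the symmetry of the computations. The circuits defined in FPI are symmetric as well, and symmetric arithmetic circuits for the permanent are known to be large [11]. But our circuits have auxiliary indeterminates that are permuted along with the input. Through Lemma 4, these give access to arbitrary, non-symmetric algebraic computations. As a result, a lower bound for FPI is a lower bound for general circuits.

**Theorem 15.** *Suppose that some polynomial-time algorithm constructs, on input $1^n$, an arithmetic circuit for the $n\times n$ permanent over $\mathbb F_3$. Then FPI defines every isomorphism-closed class of finite structures in PTIME.*

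We use Valiant's completeness theorem in the following form [26; 7, Ch. 2]. From an arithmetic formula $F(\bar u,\bar w)$ over $\mathbb F_3$ one can compute, in polynomial time, a matrix whose entries are constants and variables from $\bar u$ and whose permanent is $\sum_{\bar w\in\{0,1\}^m}F(\bar u,\bar w)$.

*Proof.* Let $\mathcal Q$ be such a class, and let $|A|=n$. Take the presentation of $\mathfrak A$ from Lemma 4 in characteristic $3$. With new indeterminates $Y_{ij}$, put $u_i=\sum_jY_{ij}b_j$ for $i\in[n]$. The values $u_i(a)$ arise from the $Y_{ij}$ by an invertible linear substitution, so they are algebraically independent.

Let $\mathfrak H$ be a structure on $[n]$. For every relation symbol $R$, including equality, and every tuple $\bar\imath$ over $[n]$, let $e^{\mathfrak H}_{R,\bar\imath}$ be the indicator of $R^{\mathfrak A}$ if $\bar\imath\in R^{\mathfrak H}$, and the indicator of its complement otherwise. Define

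$$Z=\sum_{\mathfrak H\in\mathcal Q}\ \sum_{a_1,\dots,a_n\in A}\ \prod_{i}u_i(a_i)\prod_{R,\bar\imath}e^{\mathfrak H}_{R,\bar\imath}(a_{\bar\imath}).$$

A summand is non-zero exactly when $i\mapsto a_i$ is an isomorphism $\mathfrak H\to\mathfrak A$. Different bijections give different monomials, and each bijection determines $\mathfrak H$. Hence $Z\ne0$ if, and only if, $\mathfrak A\in\mathcal Q$.

We now express $Z$ through the presentation. Expand each $e^{\mathfrak H}_{R,\bar\imath}$ in the tensor basis. For a fixed choice of basis indices, the sum over $a_1,\dots,a_n$ factorises into $n$ sums. The $i$-th of these is the sum over $A$ of the product of $u_i$ with polynomially many basis functions. This is the trace of the product of the corresponding multiplication matrices. Expand it as a sum, over closed sequences of indices, of products of matrix entries.

Encode by Boolean variables the structure $\mathfrak H$, the computation of a fixed deterministic machine for $\mathcal Q$ on $\mathfrak H$, and all the summation indices. A formula of polynomial size checks that these encodings are valid and that the computation accepts. Further such formulas select the coordinates and matrix entries named by the indices.

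Thus $Z=\sum_{\bar w}F(\bar u,\bar w)$, where $F$ is computable in polynomial time from $1^n$, and $\bar u$ lists the entries of the presentation and the $Y_{ij}$. By Valiant's theorem and our hypothesis, a polynomial-time field algorithm can evaluate $Z$ and test it for zero. Lemma 3 completes the proof. ∎

To exhibit a polynomial-time query outside FPI, one would therefore have to prove a superpolynomial lower bound for uniform arithmetic circuits computing the permanent. No such bound is known.

## 5 Discussion

One algebraic operator subsumes rank logic and Choiceless Polynomial Time, and it suffices to canonise structures with nilpotent colours. Theorem 15 explains why the known methods cannot refute the resulting logic. It is not evidence that the logic captures polynomial time, and we make no such claim. If FPI does define all polynomial-time queries, then Gurevich's question has a positive answer under the standard derandomisation hypothesis.

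Two extensions of Theorem 7 suggest themselves. The first is to arbitrary colour groups of polynomial order. Our paths rely on Artin–Schreier theory, and we do not know how to combine them with layers of order prime to $p$. The second is to graphs of degree three, where the relevant groups are $2$-groups but may have exponential order. The recursion in Lift is then too deep. We have also not determined whether FPI defines the queries of [2] and [15].

Finally, Grädel and Pakusa [17] asked whether solvability quantifiers can simulate rank operators in the presence of counting. This remains open. With indeterminates available the distinction disappears, since Theorem 5 obtains the rank from zero tests alone.
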